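# Extreme mass-ratio inspiral of a spinning black hole into a Kerr black hole via closed-form near-identity transformations through cubic order in spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast inspiral models need the actions, frequencies and worldlines of the orbits through which a binary evolves. For a spinning body on a generic Kerr orbit, these are known at linear order in its spin. We obtain them at quadratic and cubic order for a body with the quadrupole and octupole of a Kerr black hole. A near-identity transformation, which has no resonant denominators, separates the equations of motion. All effects nonlinear in spin then reside in one function of the constants of motion, which we give in closed form. The result holds for arbitrary eccentricity, inclination and spin orientation. Away from resonances, we also obtain balance laws for all four actions, including the one conjugate to spin precession. These inspiral equations keep only the first-order dissipative self force, so they are not a complete model at the corresponding post-adiabatic orders.

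## I. Introduction and motivation

In an extreme mass-ratio inspiral, a compact body of mass $\mu$ completes of order $1/\varepsilon$ orbits about a black hole of mass $M=\mu/\varepsilon$. The body's spin couples to curvature and drives it off a geodesic. Drummond, Lynch, Hanselman, Becker and Hughes [1] included this force in generic inspirals by evolving osculating geodesics, and removed the orbital phases with a near-identity transformation (NIT). Their model is linear in spin and uses point-particle fluxes. Its NIT is a numerical Fourier series, evaluated on a grid that avoids resonances.

The linear problem has since been completed. Skoupý and Witzany [2] found a worldline shift which separates the motion. The actions are known in closed form [3], and the Hamilton–Jacobi equation has been separated [4]. A balance law for the Carter-like constant [5,6] now gives generic nonresonant inspirals with all linear-in-spin terms at first post-adiabatic order [7,8].

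Beyond linear order, what is known for generic bound orbits is the existence of conserved quantities. Compère, Druart and Vines [9] found them at quadratic order for a black hole secondary, and they are in involution [10]. Following evidence from scattering [11], Ramond [12] extended them through quartic order and found that the construction fails at quintic order. To our knowledge, no separation of variables, actions or frequencies have been given for generic bound orbits beyond linear order. Separation at quadratic order is posed as an open problem in Ref. [2]. Quadratic-in-spin fluxes have been computed for circular equatorial orbits [13].

In this paper we solve the generic motion at both quadratic and cubic order. Cubic order is the last at which the body's multipole moments fix its action, since curvature-squared couplings enter at quartic order. Our main result is the separated form (4.15)–(4.16), from which the actions (5.1), the worldlines (5.3) and the inspiral equations (6.3) follow.

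We apply the NIT to the action, using the Lie-transform method of Cary and Littlejohn [14]. The first-order shift is that of Ref. [2]. The second- and third-order steps are new. Our result implies integrability at these orders, but that fact is due to Refs. [9,10,12]. The work is analytic, and we report no numerical inspirals.

## II. Organization, conventions, and notation of this paper

Section III describes geodesics, the spinning-body action, and the Kerr geometry in the body's frame. Section IV constructs the NIT. Section V gives the orbits, and Sec. VI the inspirals and waveforms. Appendices A and B contain the first- and third-order algebra. Appendix C compares the result with independent calculations.

We set $G=c=1$ and use signature $(-,+,+,+)$. Our $s$ is the spin vector per unit mass, so $|s|\le\varepsilon M$. In Boyer–Lindquist coordinates,
$$y=a\cos\theta,\qquad \zeta=r-iy,\qquad \Sigma=r^2+y^2,\qquad \Delta=r^2-2Mr+a^2 .$$
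The symbols $s,b,\ell,v,g,k,j,w,n,X,V,W$ denote three-vectors in the body's rest frame. Products of differential forms are wedge products. We write $\iota_G$ for contraction with a vector field $G$, and $G[F]$ for the derivative of $F$ along it. Between one-forms, $\simeq$ means equality up to an exact form. Between functions, it means equality up to a total derivative along geodesics.

## III. Bound orbits of Kerr black holes

### A. Orbits of non-spinning bodies

A point $x$ and a unit timelike vector $u$ determine an osculating geodesic with constants $E=-u_t$, $L=u_\phi$ and $K$. With $P_r=E(r^2+a^2)-aL$ and $P_\theta=L-aE\sin^2\theta$,
$$\Delta^2u_r^2=P_r^2-\Delta(r^2+K),\qquad u_\theta^2=K-y^2-P_\theta^2/\sin^2\theta. \tag{3.1}$$
We consider stable bound geodesics with $L\neq0$ and $K>y^2$. The last two conditions exclude singular points of the angular coordinates used below.

Define a rapidity $\rho_r$ and an angle $\rho_\theta$ by
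$$\tanh\rho_r=\frac{\Delta u_r}{P_r},\qquad \sqrt{K-y^2}\,e^{i\rho_\theta}=u_\theta+\frac{iP_\theta}{\sin\theta}. \tag{3.2}$$
The first depends only on the radial motion and the second only on the polar motion. In Mino time, $d\lambda=d\tau/\Sigma$,
$$\begin{aligned}
\frac{d\rho_r}{d\lambda}&=2Er-P_r\left(\frac{r-M}{\Delta}+\frac{r}{r^2+K}\right),\\
\frac{d\rho_\theta}{d\lambda}&=-2Ey-P_\theta\cos\theta\left(\frac1{\sin^2\theta}+\frac{a^2}{K-y^2}\right).
\end{aligned}\tag{3.3}$$
We also need the function $\mathcal U$ and its proper-time average,
$$\mathcal U=E^2-1+\frac{Mr}{\Sigma},\qquad \bar{\mathcal U}=E^2-1+\frac{M\langle r\rangle}{\langle r^2\rangle+\langle y^2\rangle}. \tag{3.4}$$
Angle brackets denote Mino-time averages, which reduce to complete elliptic integrals [15]. We write $\Upsilon_{r,\theta}$ for the geodesic Mino frequencies and $\hat J_{r,\theta}$ for the geodesic actions.

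### B. Orbits of spinning bodies

The state of the body is a point with a right-handed orthonormal frame $(u,e_i)$. The vector $u$ lies along the momentum, and the components of $s$ on $e_i$ are fixed numbers. This imposes the Tulczyjew condition. Define one-forms on the frame bundle by
$$dx=\vartheta^0u+\vartheta^ie_i,\qquad Du=\eta^ie_i,\qquad De_i=\eta_iu+\epsilon_{kij}\omega_ke_j . \tag{3.5}$$
For any three-vector $q$, let $\mathcal Dq=dq+\omega\times q$. In particular $\mathcal Ds=\omega\times s$.

The tidal tensors are $\mathcal E_{ij}=R_{i0j0}$ and $\mathcal B_{ij}=\frac12\epsilon_{ikl}R_{klj0}$. Cartan's equations in vacuum read
$$\begin{aligned}
d\vartheta^0&=\vartheta\cdot\eta,\qquad \mathcal D\vartheta=\vartheta^0\eta,\qquad
\mathcal D\eta=-\vartheta^0\mathcal E\vartheta+\tfrac12\mathcal B(\vartheta\times\vartheta),\\
d\omega&=-\tfrac12\omega\times\omega+\tfrac12\eta\times\eta+\vartheta^0\mathcal B\vartheta+\tfrac12\mathcal E(\vartheta\times\vartheta).
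\end{aligned}\tag{3.6}$$

The standard action of a test black hole [16] is $\mu\int\Theta$, where $\Theta=\Theta_0+\Theta_1+\Theta_2+\Theta_3+O(s^4)$ and
$$\Theta_0=-\vartheta^0,\quad \Theta_1=s\cdot\omega,\quad \Theta_2=\tfrac12(s\cdot\mathcal Es)\,\vartheta^0,\quad \Theta_3=\tfrac16\mathcal B_{sss}\,\vartheta^0 . \tag{3.7}$$
Here $\mathcal B_{sss}=s^is^js^k\nabla_i\mathcal B_{jk}$, with the frame parallel transported in the derivative. The coefficients are those of the Kerr quadrupole and octupole.

The tangent $T$ to a solution satisfies $\iota_Td\Theta=0$. Rotation of the frame about $s$ is a gauge freedom. At linear order, these equations give the acceleration $-\mathcal Bs$ and parallel transport of the spin, as used in Ref. [1].

### C. The Kerr geometry in the body's frame

Let $\xi=\partial_t$. Kerr has a closed conformal Killing–Yano tensor $f$ satisfying $Df=dx\wedge\xi$ [17]; its components are in Appendix A. Decompose
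$$\xi=Eu-v^ie_i,\qquad b_i=f(u,e_i),\qquad \ell_k=-\tfrac12\epsilon_{ijk}f(e_i,e_j),\qquad Z=b+i\ell .$$
In the Newtonian limit, $b$, $v$ and $\ell$ are position, velocity and angular momentum. In general,
$$\ell^2=K,\qquad Z^2=\zeta^2,\qquad v^2=E^2-1+\frac{2Mr}{\Sigma},$$
$$\mathcal Q\equiv\mathcal E+i\mathcal B=\frac{M}{\zeta^3}\left(1-\frac{3Z\otimes Z}{\zeta^2}\right). \tag{3.8}$$

The equation for $f$ and Killing's equation become
$$\begin{aligned}
\mathcal Db&=\vartheta^0v+E\vartheta+\eta\times\ell, &\mathcal D\ell&=\vartheta\times v-\eta\times b,\\
\mathcal Dv&=\vartheta^0g+E\eta+\vartheta\times k, & dE&=v\cdot\eta-g\cdot\vartheta ,
\end{aligned}\tag{3.9}$$
where $g$ and $k$ are the components of $\nabla\xi$. The exterior derivative of the first line, with Eq. (3.6), fixes them:
$$g+ik=-\frac{MZ}{\zeta^3},\qquad \mathcal D(g+ik)=-i\eta\times(g+ik)-\mathcal Q(\vartheta^0v+E\vartheta+i\vartheta\times v). \tag{3.10}$$

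Taking cross and dot products of $g+ik$ with $Z$ gives
$$\begin{aligned}
g\times b&=k\times\ell, & g\times\ell&=b\times k,\\
g\cdot b&=k\cdot\ell-Mr/\Sigma,\qquad & g\cdot\ell+k\cdot b&=-\mathrm{Im}(M/\zeta).
\end{aligned}\tag{3.11}$$
Both $Z$ and $Z\times w'$ are eigenvectors of $\mathcal Q$. So for any real map of the form $\mathcal T'q=\alpha'q+q\times w'$,
$$\mathcal E\mathcal T'b-\mathcal B\mathcal T'\ell=2\alpha'g-g\times w',\qquad
\mathcal B\mathcal T'b+\mathcal E\mathcal T'\ell=2\alpha'k-k\times w'. \tag{3.12}$$

We specify a vector field by its components $(\vartheta^0,\vartheta,\eta,\omega)$. Geodesic motion with parallel transport, and time translation, are generated by
$$U=(1,0,0,0),\qquad \hat\xi=(E,-v,-g,k). \tag{3.13}$$
An overdot denotes the derivative along $U$. Thus $\dot b=v$, $\dot v=g$ and $\dot g=-\mathcal Ev$, while $E$, $\ell$ and $s$ are constant.

Finally, set $j=v\times b$, $D=v\cdot b$ and $\Pi=j\cdot\ell$. Then
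$$\dot j=k\times\ell,\qquad \dot D=k\cdot\ell+\mathcal U,\qquad \Pi=-EK-a(L-aE). \tag{3.14}$$
The first two relations follow from Eq. (3.11). The third is derived in Appendix A.

## IV. Near-identity transformations

### A. Notation and generalities

We write the physical state as the image of a transformed state under a composition of unit-time flows. A flow along $G$ replaces $\Theta$ by $e^{\mathcal L_G}\Theta$, where $\mathcal L_G\Theta\simeq\iota_Gd\Theta$. Every object below is invariant under the Killing symmetries and under rotations about $s$.

For a field $G'=(0,X',V',W')$, Eq. (3.6) gives
$$\begin{aligned}
\iota_{G'}d\Theta_0&=V'\cdot\vartheta-X'\cdot\eta,\\
\iota_{G'}d\Theta_1&=-W'\cdot\mathcal Ds+s\cdot\left[V'\times\eta+\mathcal E(X'\times\vartheta)-\vartheta^0\mathcal BX'\right].
\end{aligned}\tag{4.1}$$

These relations yield a *removal rule*: a term of order $s^p$ whose $\vartheta^0$ component is a total derivative can be removed, up to higher orders. There are three steps.

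1. Subtract an exact form to cancel the $\vartheta^0$ component.
2. Cancel the $\omega$ component $A\cdot\omega$ by a rotation $W'$ of order $s^{p-1}$. Gauge invariance gives $A\cdot s=0$, so $A=(\nabla_s\times A)\times s/(p+1)$, and $W'$ is polynomial in $s$.
3. Cancel the $\vartheta$ and $\eta$ components by choosing $V'$ and $X'$ of order $s^p$.

No step divides by an orbital frequency.

### B. First order

Define the following quantities, all constant along $U$:
$$s_\parallel=\frac{s\cdot\ell}{\sqrt K},\quad \alpha=\frac{s_\parallel}{\sqrt K},\quad \beta=\frac32\alpha,\quad w=\frac{s\times\ell}{K},\quad n=\ell\times w. \tag{4.2}$$
Let $\mathcal Tq=\alpha q+q\times w$. Then $s=\mathcal T\ell=\alpha\ell+n$ and $s^2=K(\alpha^2+w^2)$. We abbreviate $\nu_w=j\cdot w$ and $\nu_n=j\cdot n$. By Eq. (3.14),
$$\dot\nu_w=k\cdot n,\qquad \dot\nu_n=-Kk\cdot w. \tag{4.3}$$

The first-order generator is
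$$G=(0,X,V,W),\qquad X=-\mathcal Tb,\qquad V=-\mathcal Tv+\beta v. \tag{4.4}$$
The displacement $X$ is the shift of Ref. [2] in rest-frame form. The rotation $W=O(s)$ first affects $\Theta$ at second order and is fixed there.

Put $\gamma=V\cdot\vartheta-X\cdot\eta$. The transformed first-order form is $\Theta_1'=\Theta_1+\gamma$. Using Eq. (3.9) and then Appendix A,
$$\begin{aligned}
\Theta_1'&=s\cdot\omega-w\cdot\mathcal D\ell+\alpha\left(b\cdot\eta+\tfrac12v\cdot\vartheta\right)\\
&\simeq s_\parallel d\psi+\alpha\left(r\,d\rho_r-y\,d\rho_\theta+\tfrac12dt-a\,d\phi-\tfrac12E\vartheta^0\right).
\end{aligned}\tag{4.5}$$
Here $\psi$ is the azimuth of $s$ in Marck's frame [18].

We need two identities at higher orders. From Eq. (3.6),
$$d\gamma=\mathcal DV\cdot\vartheta-\mathcal DX\cdot\eta+\vartheta^0(V\cdot\eta+X\cdot\mathcal E\vartheta)-\tfrac12X\cdot\mathcal B(\vartheta\times\vartheta). \tag{4.6}$$
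We have $V-\dot X=\beta v$, and Eq. (3.12) gives $\dot V+\mathcal EX=-\mathcal Bs-\beta g$. These imply the first identity below. The second follows from $G[E]=v\cdot V-g\cdot X$ and Eq. (3.11):
$$\iota_Ud\Theta_1'=\beta\,dE,\qquad G[E]=E_1+k\cdot s,\qquad E_1\equiv\tfrac12\alpha(E^2-1). \tag{4.7}$$
Since $\iota_{\hat\xi}d\Theta_0=dE$, the transformed motion at this order follows $U-\beta\hat\xi$. It is a geodesic that drifts along $\partial_t$, as found in Ref. [2].

### C. Second order

Follow $G$ with a second-order generator $G_2=(0,X_2,V_2,0)$. Since $\mathcal L_G\Theta_0=\Theta_1'-\Theta_1$, the transformed second-order term is the left side of
$$\Theta_2+\tfrac12\iota_G(d\Theta_1+d\Theta_1')+V_2\cdot\vartheta-X_2\cdot\eta=\Lambda_2\vartheta^0+dF. \tag{4.8}$$
We solve this equation one component at a time.

*The $\vartheta^0$ component.* Let $A_1=s\cdot\mathcal Es$ and $A_2=-s\cdot\mathcal BX$. By Eq. (3.12),
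$$\mathcal Es-\mathcal BX=2\alpha k-k\times w,\qquad A_1+A_2=k\cdot\left(3\alpha s-\frac{s^2}{K}\ell\right). \tag{4.9}$$
The two terms combine in this way because the quadrupole has its black hole value. The $\vartheta^0$ component of the left side of Eq. (4.8) is
$$\tfrac12(A_1+A_2)-\tfrac12\beta\,G[E]=\tfrac34\alpha\,k\cdot n-c_2\,k\cdot\ell-\tfrac38\alpha^2(E^2-1),$$
where $c_2=(2w^2-\alpha^2)/4$. Equations (3.14) and (4.3) then give
$$\Lambda_2=c_2\,\mathcal U-\tfrac38\alpha^2(E^2-1),\qquad F=\tfrac34\alpha\nu_w-c_2D. \tag{4.10}$$

*The $\omega$ component.* Vary $\ell$ and $s$ at fixed $b$ and $v$. Expanding the cross products gives
$$V\cdot\delta X-X\cdot\delta V=\tfrac12j\cdot(\alpha\,\delta w-w\,\delta\alpha)+j\cdot(w\times\delta w)=m_\ell\cdot\delta\ell+m_s\cdot\delta s,$$
$$Km_\ell=\tfrac12\alpha\,j\times s-\tfrac12\nu_ws+(j\cdot s)w,\qquad Km_s=\tfrac12\alpha\,\ell\times j-\tfrac12\nu_w\ell-\Pi w. \tag{4.11}$$
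Under a frame rotation, only $s$ has a nonzero covariant variation. Equation (4.8) therefore requires $W\cdot\delta s=\frac12m_s\cdot\delta s-\delta F$ for all $\delta s\perp s$. A solution is
$$KW=-\tfrac12\alpha\,\ell\times j-(\nu_w+\beta D)\ell-\tfrac12\Pi w. \tag{4.12}$$

*The $\vartheta$ and $\eta$ components.* These now define $V_2$ and $X_2$. Evaluating them takes only the product rule and Eqs. (3.9), (4.1) and (4.6), so both are algebraic in $E,b,\ell,v,s$.

### D. Third order

Appendix B shows that the $\vartheta^0$ component of the transformed third-order term is a total derivative plus
$$\Lambda_3=(\beta Ec_2+c_3)\,\mathcal U-\tfrac14\alpha^3E(E^2-1),\qquad c_3=\frac\alpha8(6w^2-\alpha^2)\left(E+\frac\Pi K\right). \tag{4.13}$$
The removal rule disposes of everything else at this order. An algebraic transformation therefore brings $\Theta$ to
$$\Theta_0+\Theta_1'+(\Lambda_2+\Lambda_3)\vartheta^0+O(s^4). \tag{4.14}$$

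### E. Averaged spinning-body action

The only oscillating quantity left in $\Lambda_2$ and $\Lambda_3$ is $\mathcal U$. The product $\Sigma(\mathcal U-\bar{\mathcal U})$ is a function of $r$ plus a function of $\theta$, and their Mino-time averages cancel. Subtract from each function its own average, and take its zero-mean periodic primitive. The sum $\mathcal P$ of the two primitives obeys $\dot{\mathcal P}=\mathcal U-\bar{\mathcal U}$. Each primitive involves a single period, so $\mathcal P$ is smooth at resonances.

Now substitute $\psi\to\psi-\mathcal P\,\partial c_2/\partial s_\parallel$. The unwanted second-order part of Eq. (4.14) becomes equivalent to
$$\sigma=c_2(\mathcal U-\bar{\mathcal U})\vartheta^0+\mathcal P\frac{\partial c_2}{\partial s_\parallel}ds_\parallel-d(c_2\mathcal P).$$
This form has only $\vartheta$ and $\eta$ components. It is removed by a second-order field $G'$ with $\iota_{G'}d\Theta_0=-\sigma$.

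Evaluating that equation on $\hat\xi$ gives $G'[E]=c_2E(\mathcal U-\bar{\mathcal U})$. By Eq. (4.7), $G'$ adds $-\beta G'[E]$ to the third-order $\vartheta^0$ component. This term and the oscillating part of $\Lambda_3$ are constants of motion times $\dot{\mathcal P}$, so the removal rule eliminates them.

Using Eqs. (3.14) and (4.5), and $-\vartheta^0=u_\mu dx^\mu$, we reach the main result. **Up to an exact form and terms of order $s^4$, the action of a test black hole in Kerr is $\mu\int\bar\Theta$, where**
$$\boxed{\;\bar\Theta=\mathcal N\left(-E\,dt+L\,d\phi+u_r\,dr+u_\theta\,d\theta\right)+\alpha\left(r\,d\rho_r-y\,d\rho_\theta+\tfrac12dt-a\,d\phi\right)+s_\parallel d\psi\;} \tag{4.15}$$
**with $\alpha=s_\parallel/\sqrt K$ and**
$$\boxed{\begin{aligned}
\mathcal N={}&1+\tfrac12\alpha E+\left(\tfrac38\alpha^2+\tfrac14\alpha^3E\right)(E^2-1)\\
&-\left[\left(1+\tfrac32\alpha E\right)\frac{2s^2-3s_\parallel^2}{4K}-\alpha\,\frac{a(L-aE)(6s^2-7s_\parallel^2)}{8K^2}\right]\bar{\mathcal U}.
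\end{aligned}} \tag{4.16}$$
All quantities here refer to the transformed state. The generators are smooth on the domain of Sec. III A. The $O(s^4)$ remainder is therefore uniform over any compact set of orbits in that domain, including orbits on radial–polar or spin-precession resonances.

## V. Results I: Orbits

### A. Actions and frequencies

At fixed $(E,L,K,s_\parallel)$, each term of Eq. (4.15) involves a single coordinate. The coefficient of $dt$ gives the body's specific energy $E^S$. The integrals over the four cycles give its actions:
$$\begin{aligned}
E^S&=\mathcal NE-\tfrac12\alpha,\qquad J_\phi=\mathcal NL-a\alpha,\qquad J_s=s_\parallel,\\
J_r&=\mathcal N\hat J_r+\frac{\alpha}{\Upsilon_r}\left\langle r\frac{d\rho_r}{d\lambda}\right\rangle,\qquad
J_\theta=\mathcal N\hat J_\theta-\frac{\alpha}{\Upsilon_\theta}\left\langle y\frac{d\rho_\theta}{d\lambda}\right\rangle .
\end{aligned}\tag{5.1}$$
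By Eqs. (3.3) and (3.4), only complete elliptic integrals of the geodesic $(E,L,K)$ appear. That geodesic can be labeled by the usual elements $(p,e,x_I)$.

The Boyer–Lindquist frequencies $\Omega^i=\partial E^S/\partial J_i$, with $i\in\{r,\theta,\phi,s\}$, solve
$$\sum_i\Omega^i\frac{\partial J_i}{\partial C}=\frac{\partial E^S}{\partial C},\qquad C\in\{E,L,K,s_\parallel\}, \tag{5.2}$$
at fixed $s^2$. At zero spin the matrix is block triangular, with the invertible geodesic Jacobian and $1$ as its diagonal blocks. It is therefore invertible for small spin. Equation (5.2) gives the three orbital frequencies through $O(s^3)$ and the precession frequency through $O(s^2)$.

The perpendicular spin has no effect on the orbital frequencies at linear order. Equation (4.16) shows how it enters at higher orders, through $s^2=s_\parallel^2+s_\perp^2$.

### B. Worldlines

Define, with the integrals taken at fixed $J_i$,
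$$\mathcal S=-E^St+J_\phi\phi+J_s\psi+\int(\mathcal Nu_r\,dr+\alpha r\,d\rho_r)+\int(\mathcal Nu_\theta\,d\theta-\alpha y\,d\rho_\theta).$$
Then $\bar\Theta=d\mathcal S-\varphi_0^i\,dJ_i$, where
$$\varphi_0^i=\frac{\partial\mathcal S}{\partial J_i}-\alpha r\frac{\partial\rho_r}{\partial J_i}+\alpha y\frac{\partial\rho_\theta}{\partial J_i}. \tag{5.3}$$
Hence $d\bar\Theta=dJ_i\,d\varphi_0^i$, and the solutions are the curves on which all $J_i$ and $\varphi_0^i$ are constant.

Equation (5.3) is the separated solution. It expresses each phase $\varphi^i=\varphi_0^i+\Omega^it$ as a function of the radial motion plus a function of the polar motion. The coordinates $\phi$ and $\psi$ are added to $\varphi^\phi$ and $\varphi^s$, respectively. The functions consist of algebraic terms and elliptic integrals with the geodesic moduli. The physical worldline and spin follow by applying the flows of Sec. IV, expanded to third order.

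## VI. Results II: Inspirals and waveforms

### A. Averaged equations of motion

With action-angle variables available, we can use the Hamiltonian balance argument of Isoyama *et al.* [19], which was applied at linear order in spin in Refs. [5,6]. We take two standard results of first-order self-force theory as inputs:

1. To first order in its own field, the body moves as a test body in the Kerr metric plus the regular field $h^R_{\mu\nu}$ [20].
2. For a conserved, spatially bounded source of one frequency, the mean work done on it by $h^R_{\mu\nu}$ is minus the energy it radiates to infinity and into the horizon [21].

Let $T^{\mu\nu}$ be the stress-energy tensor obtained by varying the action (3.7) with respect to the metric. On the orbits of Sec. V, stationarity implies
$$T^{\mu\nu}=\sum_NT_N^{\mu\nu}(\mathbf x;J)\,e^{-iN_i(\varphi_0^i+\Omega^it)},\qquad \omega_N=N_i\Omega^i, \tag{6.1}$$
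with $N\in\mathbb Z^4$. Each term is separately conserved, because the sum is conserved for every $\varphi_0$. The regular field has the same expansion, with coefficients $h^N_{\mu\nu}$. We now assume $\omega_N\ne0$ for $N\neq0$.

The field adds the Lagrangian $L_{\rm int}=\frac12\int T^{\mu\nu}h^R_{\mu\nu}\,d\mathcal V$, where $d\mathcal V=\Sigma\sin\theta\,dr\,d\theta\,d\phi$. Varying $\varphi_0^i$ at fixed field gives $\mu\,dJ_i/dt=\partial L_{\rm int}/\partial\varphi_0^i$, up to the time derivative of a bounded function. Time averaging keeps only the diagonal terms:
$$\mu\,\overline{\frac{dJ_i}{dt}}=\sum_NN_i\,\mathcal W_N,\qquad \mathcal W_N=\mathrm{Re}\,\frac i2\int (T_N^{\mu\nu})^*\,h^N_{\mu\nu}\,d\mathcal V. \tag{6.2}$$

The mean rate of work on the real source made of the modes $\pm N$ is $2\omega_N\mathcal W_N$. By the second input, this equals $-(\mathcal F_N+\mathcal F_{-N})$. Here $\mathcal F_N$ is the Teukolsky energy flux of mode $N$, summed over multipoles and over infinity and the horizon. The averaged inspiral equations are therefore
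$$\frac{dJ_i}{dt}=-\frac1\mu\sum_{N\ne0}\frac{N_i}{\omega_N}\mathcal F_N(J),\qquad \frac{d\varphi^i}{dt}=\Omega^i(J). \tag{6.3}$$
They contain no orbital phases. The Jacobian in Eq. (5.2) converts them to equations for $(E,L,K,s_\parallel)$.

The source depends on $\varphi_0^s$ only through $s_\perp e^{\pm i\psi}$, so $\mathcal F_N=O(s_\perp^{2|N_s|})$. Through cubic order, only $N_s=0,\pm1$ contribute, and
$$\frac{ds_\parallel}{dt}=-\frac1\mu\sum_{N:\,N_s=\pm1}\frac{N_s}{\omega_N}\mathcal F_N=O(s_\perp^2). \tag{6.4}$$
Thus $s_\parallel$ is constant on average at linear order. Its leading drift is determined by the power in the precession sidebands.

### B. Waveforms

The multivoice waveform of Ref. [1] gains one index:
$$h_+-ih_\times=\frac1r\sum_{l,N}H_{lN}[J(t)]\;e^{i[N_\phi\varphi_{\rm S}-N_i\varphi^i(t)]}. \tag{6.5}$$
Here $\varphi_{\rm S}$ is the observer's azimuth. The amplitudes $H_{lN}$ are built as in Ref. [1], using the Teukolsky amplitudes of the source (6.1).

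For dimensionless spin $\chi=|s|/\mu$, terms of order $s^p$ in Eq. (6.3) contribute $O(\varepsilon^{p-1}\chi^p)$ to the phase over an inspiral. The new terms therefore matter most at intermediate mass ratios.

## VII. Conclusions

We have separated the generic bound motion of a test black hole in Kerr through cubic order in its spin, two orders beyond Refs. [2–4]. The transformation is regular at resonances. The quadratic and cubic corrections to the actions are contained in the function $\mathcal N$, which requires only the geodesic average $\bar{\mathcal U}$.

The results have three limits. First, the cancellations use the black hole values of the multipoles. A body with quadrupole coefficient $\kappa$ adds $\frac12(\kappa-1)s\cdot\mathcal Es$ to $\Lambda_2$, and our separation does not cover that term. Second, the balance laws require nonresonant orbits, although the conservative solution does not. Third, Eq. (6.3) omits the conservative and higher-order self force, as well as the evolution of $M$ and $a$. A model that is consistent in the mass ratio must include those effects.

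The constants found in Ref. [12] suggest that Eq. (4.15) may extend to quartic order. We have not shown this.

## Appendix A: Separation of the first-order form

Let $\sigma_r=dt-a\sin^2\theta\,d\phi$ and $\sigma_\theta=(r^2+a^2)d\phi-a\,dt$. Carter's coframe is
$$\vartheta^0=\sqrt{\Delta/\Sigma}\,\sigma_r,\quad \vartheta^1=\sqrt{\Sigma/\Delta}\,dr,\quad \vartheta^2=\sqrt\Sigma\,d\theta,\quad \vartheta^3=\frac{\sin\theta}{\sqrt\Sigma}\,\sigma_\theta .$$
In this frame $f=r\,\vartheta^0\vartheta^1+y\,\vartheta^2\vartheta^3$, so $Z=\zeta e_1$. The one-form dual to $\xi$ is
$$\xi^\flat=-\frac{\Delta\sigma_r+a\sin^2\theta\,\sigma_\theta}{\Sigma}=-dt+\frac{2Mr}{\Sigma}\sigma_r .$$
The first two equations of (3.6) give
$$\eta_1=\frac{(r-M)\sigma_r+r\,\xi^\flat}{\Sigma},\qquad \omega_1=\frac{\cos\theta\,\sigma_\theta-y\,\xi^\flat}{\Sigma}.$$

For any frame, define $\Xi=b\cdot\eta+\ell\cdot\omega=\mathrm{Im}[Z\cdot(\omega+i\eta)]$. Since $r^2\sigma_r-a\cos^2\theta\,\sigma_\theta=\Sigma(dt-a\,d\phi)$, its value in Carter's frame is $\frac12(\xi^\flat+dt)-a\,d\phi$.

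A rotation by $\delta_1$ and a boost by $\delta_2$, both with axis $e_i$, add $Z_i(d\delta_1+i\,d\delta_2)$ to $Z\cdot(\omega+i\eta)$. We pass from Carter's frame to Marck's in two such steps.

1. Boost by $\rho_r$ along $e_1$ and rotate by $\rho_\theta$ about it. This adds $r\,d\rho_r-y\,d\rho_\theta$ to $\Xi$.
2. Boost along the new $e_2$ by $\rho_\perp$, where $\sinh^2\rho_\perp=(K-y^2)/\Sigma$. By Eqs. (3.1) and (3.2), the time leg is now $u$. Then rotate about $e_2$ until $e_3$ lies along $\ell$. Since $Z_2=0$, this step leaves $\Xi$ unchanged.

In Marck's frame, therefore,
$$\Xi=r\,d\rho_r-y\,d\rho_\theta+\tfrac12(\xi^\flat+dt)-a\,d\phi. \tag{A1}$$

Let $\omega^{\rm M}$ be the rotation form of Marck's frame. Describe the body's frame relative to it by Euler angles, with the third body axis along $s$. This gives $s\cdot\omega\simeq s\cdot\omega^{\rm M}+s_\parallel d\psi$. In Marck's frame $\ell$ has a fixed direction, so $w\cdot\mathcal D\ell=n\cdot\omega^{\rm M}$. The first line of Eq. (4.5) becomes $s_\parallel d\psi+\alpha(\Xi+\frac12v\cdot\vartheta)$. Substituting Eq. (A1) and $v\cdot\vartheta=-\xi^\flat-E\vartheta^0$ gives the second line.

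The same construction gives
$$b\times\ell=-\Sigma\sinh\rho_\perp\cosh\rho_\perp\,e_2,\qquad \Sigma\,v_2=P_r\tanh\rho_\perp+aP_\theta\coth\rho_\perp .$$
Using $P_r+aP_\theta=E\Sigma$, we obtain
$$\Pi=v\cdot(b\times\ell)=-\frac{(K-y^2)P_r+(K+r^2)aP_\theta}{\Sigma}=-EK-a(L-aE).$$

## Appendix B: Third-order details

### 1. The Lie series

The third-order part of $e^{\mathcal L_{G_2}}e^{\mathcal L_G}\Theta$ is
$$\Theta_3+\mathcal L_G\Theta_2+\tfrac13\mathcal L_G^2\Theta_1+\tfrac16\mathcal L_G^2\Theta_1'+\mathcal L_{G_2}\Theta_1'.$$
Call its $\vartheta^0$ component $\Lambda$. We must show that $\Lambda\simeq\Lambda_3$.

For any invariant one-form $\sigma$,
$$(\mathcal L_G^2\sigma)(U)\simeq G[d\sigma(G,U)]+d\sigma(G,[U,G]),\qquad d\sigma(G,\hat\xi)=G[\sigma(\hat\xi)]. \tag{B1}$$
The values we need are
$$d\Theta_1(G,U)=A_2,\quad d\Theta_1'(G,U)=-\beta G[E],\quad \Theta_1(\hat\xi)=k\cdot s,\quad \Theta_1'(\hat\xi)=-E_1 .$$

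Equation (3.6) gives $[U,G]=(0,\dot X-V,\dot V+\mathcal EX,\dot W-\mathcal BX)$. Equation (4.12) gives $\dot W=-\frac12\alpha k-(k\cdot s+\beta\mathcal U)\ell/K$. Using Eq. (4.9) and dropping a rotation about $s$,
$$[U,G]=\beta(\hat\xi-EU)-Y,\qquad Y=\left(0,\,0,\,\mathcal Bs,\,\mathcal Es+\beta\mathcal U\ell/K\right). \tag{B2}$$

We also have $(\mathcal L_G\Theta_2)(U)=\frac12G[A_1]$ and $(\mathcal L_{G_2}\Theta_1')(U)\simeq-\beta G_2[E]$. Evaluating Eq. (4.8) on $\hat\xi$ gives
$$G_2[E]=E\left(\tfrac12A_1-\Lambda_2\right)+\tfrac12G[k\cdot s-E_1].$$
Write $\alpha_2=G[\alpha]$. Collecting terms, with $\alpha G[E_1]-\alpha_2E_1=\alpha^2E\,G[E]$, we find
$$\begin{aligned}
6\Lambda\simeq{}&\left\{\mathcal B_{sss}+G[A_1]\right\}+\left\{2G[A_1+A_2]-3\alpha G[k\cdot s]\right\}-\left\{3d\Theta_1(G,Y)+d\gamma(G,Y)\right\}\\
&-\tfrac32\alpha_2\,k\cdot s+E\left[\tfrac{15}4\alpha^2(E_1+k\cdot s)+9\alpha\Lambda_2-\tfrac92\alpha A_1-3\alpha A_2\right].
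\end{aligned}\tag{B3}$$

### 2. Derivatives along $G$

Let $j_\perp=j-\Pi\ell/K$. The vectors $\ell$, $n$ and $w$ are mutually orthogonal, and
$$n\times\ell=Kw,\qquad w\times n=w^2\ell,\qquad w^2j_\perp=\nu_nn/K+\nu_ww,$$
$$\mathcal Ts=(\alpha^2-w^2)\ell+2\alpha n,\qquad \mathcal T^2s=(\alpha^3-3\alpha w^2)\ell+(3\alpha^2-w^2)n .$$
Equations (3.9), (4.11) and (4.12) give
$$\begin{aligned}
\mathcal D_G\ell&=X\times v+b\times V=\tfrac12\alpha j+(\Pi n-\nu_n\ell)/K,\\
\mathcal D_Gs&=W\times s=-\tfrac12\alpha^2j_\perp+(\nu_w+\beta D)w+\frac{\alpha\nu_n\ell+\Pi(\alpha n-w^2\ell)}{2K},\\
K\alpha_2&=2\alpha\nu_n+\tfrac12\Pi(w^2-\alpha^2),\\
Kw_2&=-\tfrac32\alpha\left(\alpha\,j\times\ell+Dn+\Pi w\right)-\tfrac12\nu_ws,
\end{aligned}\tag{B4}$$
where $w_2\equiv\mathcal D_Gw-m_\ell$. Define $\mathcal T_2q=\alpha_2q+q\times w_2$. Substitution shows that
$$\mathcal T_2\ell+(m_s-W)\times s=-\alpha\,\mathcal D_G\ell. \tag{B5}$$

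### 3. The three braces

The first brace in Eq. (B3) is the real part of the derivative of $s\cdot\mathcal Qs$ along $(0,X-is,V,W)$. Since $X-is=-\mathcal TZ$, Eq. (3.9) gives the corresponding change in $Z$:
$$\delta Z=-(\alpha E-iw\cdot v)Z+Z\times\left(W-Ew-\tfrac i2\alpha v\right)-i(b\cdot w)v .$$
By Eq. (3.8), a change $\delta Z=cZ+Z\times q$ alters $s\cdot\mathcal Qs$ by $-3c\,s\cdot\mathcal Qs+2s\cdot\mathcal Q(q\times s)$. The last term of $\delta Z$ contributes $-i(b\cdot w)\,s\cdot\dot{\mathcal Q}s\simeq i(v\cdot w)\,s\cdot\mathcal Qs$. Hence
$$\mathcal B_{sss}+G[A_1]\simeq3\alpha EA_1+2\mathcal Es\cdot[(W-Ew)\times s]+\mathcal Bs\cdot[2(w\cdot v)s+\alpha\,v\times s]. \tag{B6}$$

By Eqs. (3.10) and (4.9), the second brace is
$$-(2\mathcal Ts-\alpha s)\cdot[E\mathcal BX+\mathcal E(X\times v)+V\times g]+k\cdot\left[6\alpha_2s+3\alpha W\times s-2s^2\mathcal D_G(\ell/K)\right]. \tag{B7}$$

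For the third brace, Eq. (4.6) gives
$$d\gamma(G,Y)=V\cdot\mathcal D_YX-X\cdot\mathcal D_YV-\mathcal Bs\cdot\mathcal D_GX,$$
$$\mathcal D_GX=-\mathcal T(EX+V\times\ell)-\alpha_2b-b\times\mathcal D_Gw .$$
A field with only $\eta$ and $\omega$ components changes $(s,\ell,b,v)$ by $(\omega\times s,\ b\times\eta,\ \eta\times\ell,\ E\eta)$. Equation (4.11) accounts for the first two changes. With Eq. (4.1), minus the third brace is
$$-(\mathcal Es+\beta\mathcal U\ell/K)\cdot[(3W-m_s)\times s]+\mathcal Bs\cdot\left[(\alpha\ell-2s)\times V-\tfrac12\alpha EX-\mathcal T_2b\right]. \tag{B8}$$

### 4. Terms with an explicit factor of $E$

These terms in Eqs. (B3) and (B6)–(B8) sum to
$$E\left[\left(2\mathcal Ts-\tfrac72\alpha s\right)\cdot(\mathcal Es-\mathcal BX)+\tfrac{15}4\alpha^2(E_1+k\cdot s)+9\alpha\Lambda_2\right].$$
Insert Eq. (4.9), and use $k\cdot n\simeq0$ and $k\cdot\ell\simeq-\mathcal U$. The result is
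$$E\left[\tfrac34\alpha(6w^2-\alpha^2)\,\mathcal U+\tfrac{15}8\alpha^3(E^2-1)+9\alpha\Lambda_2\right]. \tag{B9}$$

### 5. The other terms containing $\mathcal E$, $\mathcal B$ or $g$

By Eq. (3.12),
$$-s\cdot\mathcal B\mathcal T_2b=s\cdot\mathcal E\mathcal T_2\ell-2\alpha_2k\cdot s+k\cdot(w_2\times s).$$
We defer the two $k$ terms to the next step. Using Eq. (B5) and $2(w\cdot v)s+\alpha v\times s-2s\times V=2v\times\mathcal Ts$, the rest is
$$2s\cdot\mathcal B(v\times\mathcal Ts)-2\mathcal Ts\cdot\mathcal E(X\times v)+\alpha s\cdot[\mathcal B(\ell\times V)-\mathcal E(b\times V)]+(2\mathcal Ts-\alpha s)\cdot(g\times V).$$

Since $\mathcal E$ is symmetric and traceless, the cyclic sum of $q_1\cdot\mathcal E(q_2\times q_3)$ vanishes. The first two terms are therefore
$$2(v\times\mathcal Ts)\cdot(\mathcal EX+\mathcal Bs)+2\mathcal Ev\cdot(\mathcal Ts\times X)\simeq-2(g\times v)\cdot\mathcal T^2s .$$
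Here we used $\mathcal EX+\mathcal Bs=g\times w-2\alpha g$, and integrated $\mathcal Ev=-\dot g$ by parts.

By Eq. (3.12), the last two terms sum to $2\mathcal Ts\cdot(g\times V)$. For constant $q\perp w$, we have $(g\cdot w)(v\cdot q)\simeq\frac12(g\times v)\cdot(w\times q)$, and hence $2q\cdot(g\times V)\simeq(g\times v)\cdot\mathcal Tq$. The whole group reduces to
$$-(g\times v)\cdot\mathcal T^2s. \tag{B10}$$

### 6. The remaining terms

The $\mathcal U$ term of Eq. (B8) is $(\frac34\alpha w^2\Pi-3\alpha^2\nu_n)\,\mathcal U/K$. Everything else has the form $k\cdot z$. By Eq. (B4),
$$\begin{aligned}
z&=\tfrac52\alpha_2s+(3\alpha W+w_2)\times s-2s^2\mathcal D_G(\ell/K)\\
&=-\alpha(\alpha^2+w^2)j_\perp+3\alpha(\nu_w+\alpha D)w+\frac{\nu_n}{K}\left[5\alpha n+(3\alpha^2-2w^2)\ell\right]-\frac{\Pi}{4K}(\alpha^2+3w^2)s .
\end{aligned}$$
Differentiating $\nu_n\nu_w$ and $\nu_nD$ with Eqs. (3.14) and (4.3) shows that
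$$\frac{\nu_n}{K}\,k\cdot n\simeq\nu_w\,k\cdot w\simeq\tfrac12w^2\,k\cdot j_\perp,\qquad D\,k\cdot w\simeq\frac{\nu_n}{K}(k\cdot\ell+\mathcal U).$$
Also $k\cdot s\simeq-\alpha\mathcal U$. The terms of this step, together with Eq. (B10), become
$$\begin{aligned}
&-(\alpha^3-3\alpha w^2)\left[(g\times v)\cdot\ell+k\cdot j_\perp\right]\\
&-(3\alpha^2-w^2)\left[(g\times v)\cdot n-\frac{2\nu_n}{K}k\cdot\ell\right]+\frac{\Pi\,\mathcal U}{4K}(\alpha^3+6\alpha w^2).
\end{aligned}\tag{B11}$$

Equation (3.11) gives $(g\times v)\cdot\ell+k\cdot j=0$. The first bracket is thus $-\Pi\,k\cdot\ell/K\simeq\Pi\,\mathcal U/K$.

For the second bracket, note that $v\cdot k$ is the derivative of $\mathrm{Im}(M/\zeta)$ along $U$. The last identity of Eq. (3.11) then gives
$$\frac{\nu_n\,k\cdot\ell-\Pi\,k\cdot n}{K}=(j\times k)\cdot w=(b\cdot w)(v\cdot k)-(v\cdot w)(b\cdot k)\simeq(v\cdot w)(g\cdot\ell).$$
In addition,
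$$(g\times v)\cdot n=(g\cdot\ell)(v\cdot w)-(g\cdot w)(v\cdot\ell)\simeq2(v\cdot w)(g\cdot\ell).$$
Since $\Pi\,k\cdot n\simeq0$, the second bracket is a total derivative.

Equation (B11) therefore reduces to $\frac34\alpha(6w^2-\alpha^2)\Pi\,\mathcal U/K$. Adding Eq. (B9) and dividing by six gives Eq. (4.13).

## Appendix C: Checks

### 1. Linear order

Equation (5.1) gives $E^S=E+\frac12\alpha(E^2-1)$ and $J_\phi=L+\alpha(\frac12EL-a)$. These agree with Eqs. (22a) and (22b) of Ref. [2].

### 2. Circular equatorial orbits with aligned spin

These orbits can be found directly from Eq. (3.7). We take them prograde. At fixed frequency $\Omega$, the combination $E^S-\Omega J_\phi$ is minus the stationary value of the Lagrangian. Stationarity means that the state is needed only through $O(s)$, so we may take $u$ along $\partial_t+\Omega\partial_\phi$.

Put $\Omega_p=\Omega/(1-a\Omega)$ and $\Gamma^2=1-2M/r-r^2\Omega_p^2+2a\Omega_p$. Then $\sqrt K=(r^2\Omega_p-a)/\Gamma$. The Lagrangian divided by $1-a\Omega$ is
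$$-\Gamma+\frac s\Gamma\left[\Omega_p\left(1-\frac{3M}r+a\Omega_p\right)+\frac{Ma}{r^3}\right]+\frac{Ms^2\Gamma}{2r^3}\left(1+\frac{3K}{r^2}\right)-\frac{Ms^3\Gamma}{r^5}\left[E\sqrt K-\frac a2\left(1+\frac{5K}{r^2}\right)\right].$$
It is stationary at $r=r_0-s(r_0^2\Omega_p-a)/r_0+O(s^2)$, where $r_0^3=M/\Omega_p^2$. Expanding there gives
$$E^S-\Omega J_\phi=(1-a\Omega)\,\Gamma(r_0)\left[1-s\Omega_p-\tfrac12(s\Omega_p)^2-\tfrac12(s\Omega_p)^3\right]+O(s^4). \tag{C1}$$

To compare with Eq. (5.1), take a transformed circular geodesic of radius $r$ and frequency $\hat\Omega$. By stationarity again, it is enough to use the first-order relation $\Omega=\hat\Omega(1+\beta/u^t)$ from Sec. IV B.

For $a=0$, let $x=M/r$ and $\Gamma=\sqrt{1-3x}$. Equations (5.1) and (C1) both give
$$E^S-\Omega J_\phi=\Gamma-\frac52x\alpha-\frac{x(9-26x)}{8\Gamma}\alpha^2-\frac{x(4-39x+86x^2)}{16\Gamma^2}\alpha^3 .$$

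To test the term of Eq. (4.16) proportional to $a$, take $a=M$, $r=4M$ and $\delta=s/(2M)$. Then $M\Omega=(1+4\delta/3)/9$ and $\mathcal N=1+\frac58\delta-\frac{19}{128}\delta^2-\frac{59}{512}\delta^3$. Both calculations give
$$E^S-\Omega J_\phi=\sqrt2\left(\frac49-\frac{19}{54}\delta-\frac{59}{864}\delta^2-\frac{107}{6912}\delta^3\right).$$

### 3. Eccentric weak-field orbits with misaligned spin

Take $a=0$. Let $J$ and $L_o$ be the total and orbital angular momenta per unit mass, so that $J_s=J-L_o$. The leading averaged spin-orbit and quadrupole energy is
$$\frac{M^2\Omega^r}{L_o^3}\left[\tfrac32L_os_L+\tfrac14(s^2-3s_L^2)\right],\qquad s_L=\frac{J^2-L_o^2-s^2}{2L_o}.$$
At fixed actions and through cubic order, its part proportional to $s^2$ is
$$-\frac{s^2M^2\Omega^r}{2L_o^3}\left(1-\frac{3J_s}{2L_o}\right). \tag{C2}$$

In Eq. (4.16), the corresponding term is $\delta\mathcal N=-s^2(1+\beta E)\,\bar{\mathcal U}/(2K)$. At fixed actions, it shifts the energy by $\delta\mathcal N$ times the mean of $\vartheta^0/dt$ along $U-\beta\hat\xi$. In the weak field, $\bar{\mathcal U}=M^2\hat\Omega^r/\sqrt K$, $\Omega^r=(1+\beta)\hat\Omega^r$ and $\sqrt K=J-J_s/2$. The shift is therefore
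$$-\frac{s^2M^2\Omega^r}{2(L_o+J_s/2)^3},$$
which agrees with Eq. (C2) at both quadratic and cubic order.
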